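\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\al}{\mathcal{L}}
\newcommand{\Hf}{\widetilde{H}^1_f(V)}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ran}{r_{\mathrm{an}}(E)}
\newcommand{\rc}{\rho_{\mathrm{cyc}}}
\newcommand{\lBK}{\lambda_{\mathrm{BK}}}
\newcommand{\ZBK}{\widetilde{\mathfrak{Z}}_{\mathrm{BK}}}
\newcommand{\Nek}{Nekov\'a\v{r}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
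\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A short proof of the exceptional height formula]{A short proof of the height formula for Beilinson--Kato elements at an exceptional zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve $E/\QQ$ of analytic rank one and a prime $p$ of split multiplicative reduction, B\"uy\"ukboduk expressed $L_p''(E,1)$ through \Nek's height of a normalized Beilinson--Kato element. We give a short proof of his theorem. It rests on the observation that the extended Selmer group and the usual one have the same cocycles, the exceptional class being a global coboundary. The Rubin-style formula can then be read off from the definition of the height, and it computes the heights of the exceptional class as well.
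\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $E$ is an elliptic curve over $\QQ$ and $p>3$ is a prime at which its reduction is split multiplicative. We write $\ran$ for the analytic rank and $L_p(E,s)$ for the $p$-adic $L$-function of Mazur, Tate and Teitelbaum. This function always vanishes at $s=1$, and the prediction of \cite{MTT} is that
\begin{equation}\label{eq:mtt}
\ord_{s=1}L_p(E,s)=1+\ran .
\end{equation}
For $\ran=0$ this follows from the formula of Greenberg and Stevens \cite{GS} and the Saint-\'Etienne theorem \cite{BDGP}. For $\ran=1$, the main theorem of B\"uy\"ukboduk \cite[Theorem B]{B} reduces \eqref{eq:mtt} to the non-degeneracy of \Nek's height pairing, by writing $L_p''(E,1)$ as a height. Our purpose is to prove that theorem by a direct computation with one cocycle.

\begin{rem}
There are several other routes to formulas of this kind. Venerucci \cite{V} independently obtained one by specializing a two-variable identity over a Hida family. Benois and B\"uy\"ukboduk \cite{BB} extended both approaches to higher weight using $(\varphi,\Gamma)$-modules. Burns, Kurihara and Sano \cite{BKS} proved a version in arbitrary rank, in terms of the classical $p$-adic height on $E(\QQ)$. What is new here is the argument and not the formula.
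\end{rem}

\subsection{Notation and hypotheses}\label{ss:notation}
Let $G$ be the Galois group of the maximal extension of $\QQ$ unramified outside $\infty$ and the bad primes of $E$, and let $G_\ell$ be the absolute Galois group of $\QQ_\ell$. Cochains are continuous, and $\partial$ denotes their differential.

Let $\QQ_n$ and $\Phi_n$ be the layers of the cyclotomic $\ZZ_p$-extensions of $\QQ$ and $\QQ_p$. Both towers have Galois group $\Gamma=\varprojlim\Gamma_n$. Let $\rc:\Gamma\to1+p\ZZ_p$ be the cyclotomic character and $\gamma$ a topological generator of $\Gamma$. Put
\[
\chi=\log_p\circ\rc,\qquad \Lambda=\ZZ_p[[\Gamma]],\qquad R=\Lambda[1/p],\qquad t=\frac{\gamma-1}{\chi(\gamma)} .
\]
The image $[g]\in\Gamma$ of $g\in G$ satisfies $[g]\equiv1+\chi(g)t \bmod t^2$, and
\begin{equation}\label{eq:t}
\rc^{s-1}(t)=(s-1)+O\bigl((s-1)^2\bigr).
\end{equation}
For a $p$-adic representation $M$, let $M_R=M\otimes R$ with $g$ acting by $g\otimes[g]^{-1}$. Cochains in $M_R$ are formed integrally, and then $p$ is inverted. Shapiro's lemma identifies $H^1(G,M_R)$ and $H^1(G_p,M_R)$ with the Iwasawa cohomology of $M$ along $\{\QQ_n\}$ and $\{\Phi_n\}$. This identification is $R$-linear, and reduction modulo $t$ is the projection to the layer $n=0$.

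Let $\kappa:\QQ_p^\times\to H^1(G_p,\QQ_p(1))$ be the Kummer map. The functions $\ord_p$ and $\log_p$, with $\log_p p=0$, extend to linear coordinates on its two-dimensional target. Local class field theory gives
\begin{equation}\label{eq:lcft}
\inv(\chi\cup a)=-\log_p a\qquad\text{for } a\in H^1(G_p,\QQ_p(1)).
\end{equation}

Let $q$ be the Tate period of $E$, and put $m=\ord_p q$ and $\al=\log_p(q)/m$. The Saint-\'Etienne theorem says that $\al\ne0$, so $\kappa(p),\kappa(q)$ form a basis of $H^1(G_p,\QQ_p(1))$. For $V=T_p(E)\otimes\QQ_p$, Tate's uniformization gives an exact sequence of $G_p$-modules
\[
0\longrightarrow V^+=\QQ_p(1)\longrightarrow V\stackrel{\pi}{\longrightarrow}\QQ_p\longrightarrow0 .
\]
A compatible system of $p$-power roots of $q$ gives a vector $e\in V$ with $\pi(e)=1$, and $\partial e|_{G_p}$ is a $V^+$-valued cocycle representing $\kappa(q)$. In particular $\kappa(q)$ spans the kernel of $H^1(G_p,V^+)\to H^1(G_p,V)$. We choose the sign of the Weil pairing so that
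\begin{equation}\label{eq:weil}
(w,v)=-(v,w)=\pi(w)\,v\qquad(w\in V,\ v\in V^+).
\end{equation}
We use it to form cup products, and to identify $V$ with $\Hom(V,\QQ_p(1))$ by $w\mapsto(\,\cdot\,,w)$.

\subsection{Statements of the results}\label{ss:results}
Let $\Sel(V)\subset H^1(G,V)$ be the Selmer group of $E$ with coefficients in $\QQ_p$. Let $\Hf$ be \Nek's extended Selmer group, $\langle\,,\rangle$ his height pairing, and $\fs:\Sel(V)\to\Hf$ the canonical splitting. These are recalled in Section~\ref{sec:selmer}.

Suppose that $L(E,1)=0$. Then the Beilinson--Kato element $\fz_0$ lies in $\Sel(V)$; see \S\ref{ss:kato}. Following \cite{B}, we consider three numbers:
\begin{itemize}
\item $h=\langle\fs(\fz_0),\fs(\fz_0)\rangle$;
\item the scalar $\alpha$ such that $\res_p(\fz_0)\in H^1(G_p,V)$ is the image of $\alpha\,\kappa(p)$;
\item $c=\ord_p(\fC_0)$, where $\fC_0$ is the derivative of the Coleman map (\S\ref{ss:coleman}).
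\end{itemize}

\begin{thma}[proved in \S\ref{ss:A}]
If $L(E,1)=0$, then $L_p(E,s)$ vanishes to order at least two at $s=1$, and
\[
\frac{\alpha}{2}\,L_p''(E,1)=-c\left(h-\frac{\alpha^2\al}{m}\right).
\]
\end{thma}

From this we deduce the main theorem of \cite{B}, without its hypothesis $E(\QQ)[p]=0$.

\begin{thmb}[proved in \S\ref{ss:B}]
Assume that $\ran=1$ and that the height pairing is non-degenerate, on $\Hf$ and on the image of $\fs$. Then
\[
\lBK=c\left(\frac1\alpha-\frac{\alpha}{h}\cdot\frac{\al}{m}\right)
\]
is well defined and non-zero, and the class $\ZBK=\fs(\lBK\,\fz_0)$ satisfies
\[
\frac12\,L_p''(E,1)=-\frac{1}{\lBK}\,\langle\ZBK,\ZBK\rangle .
\]
\end{thmb}

\begin{corc}[proved in \S\ref{ss:B}]
If $\ran=1$, then \eqref{eq:mtt} holds if and only if the height pairing on $\Hf$ is non-degenerate.
\end{corc}

\begin{rem}\label{rem:conventions}
Three points help in comparing Theorem B with the statement in \cite{B}.

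(a) Non-degeneracy on the image of $\fs$ is part of the hypothesis there too \cite[\S3.4.1]{B}. It serves only to allow division by $h$.

(b) In \cite{B} heights lie in $\QQ_p\otimes\Gamma$, and the left side is tensored with the generator $\gamma_0$ satisfying $\chi(\gamma_0)=p$. In \cite[\S2.3]{B} this generator corresponds to our $t$, so the pairing is $\langle\,,\rangle\otimes\gamma_0$ and the formula is ours tensored with $\gamma_0$. The scalar $h$ must then also be read as a coefficient of $\gamma_0$. Extracting it with $\chi$, as the printed definition suggests, would introduce a stray factor $p$.

(c) The signs of the Weil pairing and of the height are conventions, fixed here by \eqref{eq:weil} and \eqref{eq:PT}. With our choices of sign and scale the exceptional class has height $\log_p q$, which is the value used in \cite[\S3.4.1]{B}.
\end{rem}

The plan of comparing a height with the derivative of a norm-compatible class is due to Rubin \cite{R} and Perrin-Riou \cite{PR}. An exceptional zero creates two ambiguities in it. The lift of a Selmer class to $\Hf$ is defined only up to the exceptional class, and the local derivative of an Iwasawa class is defined only up to a multiple of $\chi$. In \cite[Appendix A]{B}, which builds on \cite[\S11.3]{N}, the two are matched by constructing a ``Bockstein-normalized'' derivative, and a Rubin-style formula is then proved for it by a long computation with global reciprocity.

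We avoid this by not passing to cohomology classes. A cocycle representing the Iwasawa class determines both a lift and a derivative, and for this pair the formula is immediate (Proposition~\ref{prop:rubin}). Applied to a coboundary, the same formula gives the heights of the exceptional class. This replaces the appendix of \cite{B} together with the results on exceptional heights quoted there from \cite[\S11.4]{N}. We take only definitions from \cite{N}, and we need no comparison with another height. We also do without the calculus of derived measures and the Euler system argument of \cite{B}, and we never need the value of $c$.

\begin{rem}
The arithmetic results we quote are also inputs to \cite{B}. Theorem A uses the standard local units and Kato's reciprocity law, and the Saint-\'Etienne theorem to define $\alpha$. To pass to Theorem B we need to know that $\Sel(V)$ is a line and that $\fz_0\neq0$ (Theorem~\ref{thm:rankone}). The latter is a deep theorem of Venerucci, without which $\lBK$ is undefined. As in \cite{B}, we do not reprove it. It plays no part in the proof of the height formula, Theorem A.
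\end{rem}

Section~\ref{sec:selmer} describes the extended Selmer group and its height pairing in terms of cocycles. Section~\ref{sec:heights} applies this to the Beilinson--Kato element.

\section{Generalities on Selmer complexes and cocycles}\label{sec:selmer}

\subsection{Selmer complexes}
Let $M$ be $V$ or $V_R/t^2$, and let $M^+$ be $V^+$ or $V^+_R/t^2$ accordingly. For $\ell\ne p$ we have $H^0(G_\ell,V)=0$. Hence the unramified local condition for $M$ at $\ell$ is acyclic. So is $C^\bullet(G_\ell,M)$, by local duality and the Euler characteristic formula. Forgetting these terms is therefore a quasi-isomorphism from \Nek's Selmer complex \cite[\S6.1]{N} to the complex
\begin{gather*}
\widetilde C^i_f(M)=C^i(G,M)\oplus C^i(G_p,M^+)\oplus C^{i-1}(G_p,M),\\
\partial(a,a^+,b)=(\partial a,\ \partial a^+,\ a|_{G_p}-a^+-\partial b),
\end{gather*}
whose cohomology is denoted by $\widetilde H^i_f(M)$. Put
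\[
Z=\{x\in Z^1(G,V):\ x(G_p)\subset V^+\}.
\]
For $x\in Z$, write $x^+$ for $x|_{G_p}$ regarded as a cocycle in $V^+$, and also for its class.

\begin{lemma}\label{lem:cocycles}
We have $\Sel(V)=Z/\partial V$, and the map $x\mapsto(x,x^+,0)$ induces an isomorphism $Z/\partial V^+\cong\Hf$. Here $\partial$ is the global coboundary $V\to Z^1(G,V)$.
\end{lemma}

\begin{proof}
The Selmer condition is empty away from $p$. At $p$, by Tate's uniformization, it asks that the class of $\pi x|_{G_p}$ vanish in $H^1(G_p,\QQ_p)=\Hom(G_p,\QQ_p)$. This means that $x\in Z$.

Any $1$-cocycle $(a,a^+,b)$ acquires last entry zero on subtracting $\partial(b,0,0)=(\partial b,0,b)$. The cocycles with last entry zero are exactly the $(x,x^+,0)$ with $x\in Z$. Finally, a coboundary $\partial(v,v^+,0)=(\partial v,\partial v^+,v-v^+)$ has last entry zero exactly when $v=v^+\in V^+$.
\end{proof}

From now on we represent elements of $\Hf$ by cocycles in $Z$. The kernel of the surjection $\Hf\to\Sel(V)$ is spanned by the \emph{exceptional class}
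\[
\bq=\partial e,\qquad\text{which satisfies }\ \bq^+=\kappa(q).
\]
It is denoted by $[1]$ in \cite{B}. Since $\ord_p\bq^+=m\neq0$, each Selmer class has a unique lift $x$ with $\ord_p x^+=0$. This lift defines the splitting $\fs$ of \cite[11.4.2]{N}.

\subsection{Height pairings}
Let $\beta:\Hf\to\widetilde H^2_f(V)$ be the connecting map of
\[
0\longrightarrow V\stackrel{t}{\longrightarrow}V_R/t^2\longrightarrow V\longrightarrow0 .
\]
The height is defined by $\langle x,y\rangle=\langle\beta x,y\rangle_{\mathrm{PT}}$ \cite[\S11.1]{N}. Here $\langle\,,\rangle_{\mathrm{PT}}$ is the cup product into compactly supported cochains, followed by the trace \cite[\S6.3]{N}.

The cup product of a $2$-cocycle $(a,a^+,b)$ with $(y,y^+,0)$ has global component $a\cup y$, and its component at $p$ is $b\cup y^+$. When the global component is zero, the trace is the sum of the local invariants. A cocycle $(0,a^+,b)$ extends by zero to the full Selmer complex, so it contributes nothing at $\ell\neq p$. For such a cocycle the definition thus reads
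\begin{equation}\label{eq:PT}
\bigl\langle(0,a^+,b),\,(y,y^+,0)\bigr\rangle_{\mathrm{PT}}=\inv(b\cup y^+).
\end{equation}

\subsection{A Rubin-style formula}
In what follows, cochains are restricted to $G_p$ before $\pi$ or $\inv$ is applied.

\begin{prop}\label{prop:rubin}
Let $X\in Z^1(G,V_R)$, and write $X\equiv x+tx' \bmod t^2$ with $x,x'\in C^1(G,V)$. Suppose that $x\in Z$. Then $\pi x'$ is a homomorphism $G_p\to\QQ_p$, and for all $y\in Z$ we have
\begin{itemize}
\item[(i)] $\langle x,y\rangle=\inv(\pi x'\cup y^+)$,
\item[(ii)] $\langle\bq,y\rangle=\log_p y^+$,
\item[(iii)] $\langle x,\bq\rangle=\log_p x^+$.
\end{itemize}
\end{prop}

\begin{proof}
An element $g$ acts on $V_R/t^2$ by $(1-\chi(g)t)\,g$. So $x$, regarded as a cochain in $V_R/t^2$, has coboundary $-t\,\chi\cup x$. As $X$ is a cocycle, it follows that
\begin{equation}\label{eq:deformation}
\partial x'=\chi\cup x .
\end{equation}
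Since $\pi x=0$, this shows that $\pi x'$ is a homomorphism.

(i) The cochain $(x+tx',x^+,0)\in\widetilde C^1_f(V_R/t^2)$ lifts $(x,x^+,0)$, and its coboundary is $t\cdot(0,-\chi\cup x^+,x'|_{G_p})$. Hence $\beta x=(0,-\chi\cup x^+,x'|_{G_p})$. By \eqref{eq:PT} and \eqref{eq:weil},
\[
\langle x,y\rangle=\inv(x'\cup y^+)=\inv(\pi x'\cup y^+).
\]

(ii) Apply (i) to the coboundary of $e$ in $V_R$, namely $X(g)=[g]^{-1}ge-e$. For this cocycle $x=\bq$ and $x'(g)=-\chi(g)\,ge$, so $\pi x'=-\chi$. Now use \eqref{eq:lcft}.

(iii) On $G_p$, the cocycles $x'\cup\partial e$ and $\partial x'\cup e$ differ by the coboundary of $x'\cup e$. The second equals $-\chi\cup x^+$, by \eqref{eq:deformation} and \eqref{eq:weil}. So (i) and \eqref{eq:lcft} give
\[
\langle x,\bq\rangle=\inv(x'\cup\partial e)=-\inv(\chi\cup x^+)=\log_p x^+ . \qedhere
\]
\end{proof}

The values in (ii) and (iii) are those of the extended height of \cite[II.6]{MTT}; see also \cite[\S11.4]{N}. The use of a first-order deformation in (iii) is in the spirit of \cite{GS}.

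\section{Height formulas}\label{sec:heights}

\subsection{The Coleman map}\label{ss:coleman}
For Iwasawa classes $\xi=(\xi_n)\in H^1(G_p,(\QQ_p)_R)$ and $u=(u_n)\in H^1(G_p,\QQ_p(1)_R)$, put
\[
\{\xi,u\}=\varprojlim_n\sum_{\tau\in\Gamma_n}\inv_{\Phi_n}(\xi_n\cup\tau u_n)\,\tau\ \in R .
\]
This pairing is $R$-linear in $\xi$, and $\{\xi,\gamma u\}=\gamma^{-1}\{\xi,u\}$. Its reduction modulo $t$ is $\inv(\xi_0\cup u_0)$. Consequently
\begin{equation}\label{eq:tt}
\{t\xi,tu\}=-\gamma^{-1}t^2\{\xi,u\}\equiv-t^2\inv(\xi_0\cup u_0)\mod t^3 .
\end{equation}

Fix a compatible system $(\zeta_{p^n})$ of primitive $p^n$-th roots of unity. Let $d_n$ be the principal unit of $\Phi_n$ with
\[
\log_p d_n=p+\sum_{k=0}^{n}\ \sum_{\delta\in\mu_{p-1}}\frac{\zeta_{p^{n+1-k}}^{\,\delta}-1}{p^k}.
\]
By \cite[\S2 and Proposition 2.1]{Ko}, these units exist and form a norm-compatible system $d_\infty$ with $d_0=1$. Moreover $d_n$ generates the $\ZZ_p[\Gamma_n]$-module $U_n$ of principal units of $\Phi_n$ whose norm to $\QQ_p$ is $1$. The Coleman map is
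\[
\Col:H^1(G_p,V_R)\longrightarrow R,\qquad\Col(z)=\{\pi z,d_\infty\}.
\]

As in \cite{Ko} and \cite{B}, we divide $d_\infty$ by $\gamma-1$. Since $d_0=1$, the cohomology sequence for multiplication by $\gamma-1$ on $\ZZ_p(1)\otimes\Lambda$ gives a unique $w=(w_n)\in\varprojlim\Phi_n^\times\widehat\otimes\ZZ_p$ with $d_\infty=(\gamma-1)w$. Put $\fC=(\fC_n)=\chi(\gamma)w$, so that
\[
d_\infty=t\,\fC .
\]

\begin{lemma}\label{lem:c}
We have $\fC_0=c\,\kappa(p)$, and $c=\ord_p\fC_0$ is non-zero.
\end{lemma}

\begin{proof}
The element $w_0$ is a norm from every $\Phi_n$, so it pairs trivially with $\chi$. By \eqref{eq:lcft} we get $\log_pw_0=0$, which is the first claim. If $c=0$, then $w_0=1$, so $w_1\in U_1$. The generator $d_1$ of $U_1$ then lies in $(\gamma-1)U_1$, and $U_1$ is trivial by Nakayama's lemma. But $U_1$ has $\ZZ_p$-rank $p-1$.
\end{proof}

\subsection{Beilinson--Kato elements}\label{ss:kato}
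Let $\al_E\in R$ be the Mazur--Tate--Teitelbaum measure, so that $L_p(E,s)=\rc^{s-1}(\al_E)$. Let $\fz_\infty\in H^1(G,V_R)$ be Kato's zeta element, and let $\fz_0\in H^1(G,V)$ be its reduction modulo $t$. We use Kato's reciprocity law in the following form.

\begin{thm}[{\cite[Theorem 12.5]{Ka}; see \cite[\S3]{Ko}}]\label{thm:kato}
We have $\Col(\res_p\fz_\infty)=\al_E$. If $L(E,1)=0$, then $\fz_0\in\Sel(V)$.
\end{thm}

The next two facts are needed only in \S\ref{ss:B}.

\begin{thm}\label{thm:rankone}
Suppose that $\ran=1$.
\begin{itemize}
\item[(i)] \textup{(Gross--Zagier \cite{GZ}, Kolyvagin \cite{Kol})} The space $\Sel(V)$ equals $E(\QQ)\otimes\QQ_p$ and has dimension one.
\item[(ii)] \textup{(Venerucci \cite[Theorem B]{V} for irreducible $E[p]$; \cite[Theorem A]{BDV} in general)} The class $\fz_0$ is non-zero.
\end{itemize}
\end{thm}

\subsection{The height formula in the case $L(E,1)=0$}\label{ss:A}
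Put $\bz=\fs(\fz_0)$. The class $\bz^+$ is congruent to $\alpha\kappa(p)$ modulo $\QQ_p\kappa(q)$ and has valuation zero. Therefore
\begin{equation}\label{eq:zplus}
\alpha\,\kappa(p)=\bz^++\frac{\alpha}{m}\,\bq^+,\qquad\log_p\bz^+=-\alpha\al .
\end{equation}

\begin{proof}[Proof of Theorem A]
Choose a cocycle $X\in Z^1(G,V_R)$ representing $\fz_\infty$, and write $X\equiv x+tx'\bmod t^2$. By Theorem~\ref{thm:kato} and Lemma~\ref{lem:cocycles}, $x$ lies in $Z$. After adding to $X$ a multiple of the coboundary of $e$ in $V_R$, we may assume that $x$ represents $\bz$.

As $\pi x=0$, the cocycle $\pi X$ of $G_p$ takes values in $tR$. Multiplication by $\gamma-1$ is a homeomorphism of $\Lambda$ onto its augmentation ideal. Hence $\pi X=t\,\Xi$ for a cocycle $\Xi$, and $\Xi\equiv\pi x'\bmod t$. Theorem~\ref{thm:kato}, \eqref{eq:tt} and Lemma~\ref{lem:c} now give
\[
\al_E=\{t\,\Xi,t\,\fC\}\equiv-c\,t^2\inv\bigl(\pi x'\cup\kappa(p)\bigr)\mod t^3 .
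\]
By \eqref{eq:t}, the function $L_p(E,s)$ vanishes to order at least two at $s=1$, and
\[
\tfrac12L_p''(E,1)=-c\,\inv\bigl(\pi x'\cup\kappa(p)\bigr).
\]
Multiply by $\alpha$ and insert \eqref{eq:zplus}. Parts (i) and (iii) of Proposition~\ref{prop:rubin} yield
\[
\frac\alpha2\,L_p''(E,1)=-c\left(\langle\bz,\bz\rangle+\frac\alpha m\langle\bz,\bq\rangle\right)=-c\left(h-\frac{\alpha^2\al}{m}\right).\qedhere
\]
\end{proof}

\subsection{The height formula in the case $\ran=1$}\label{ss:B}

\begin{proof}[Proof of Theorem B and Corollary C]
By Theorem~\ref{thm:rankone}, $\fz_0$ spans $\Sel(V)=E(\QQ)\otimes\QQ_p$. A point of infinite order has non-zero image in $E(\QQ_p)\widehat\otimes\QQ_p\subset H^1(G_p,V)$, so $\alpha\neq0$. Put $\Delta=h-\alpha^2\al/m$. Theorem A becomes
\begin{equation}\label{eq:final}
\tfrac12L_p''(E,1)=-c\,\Delta/\alpha .
\end{equation}

The classes $\bq,\bz$ form a basis of $\Hf$. By Proposition~\ref{prop:rubin} and \eqref{eq:zplus}, the determinant of the height pairing in this basis is
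\[
\det\begin{pmatrix}m\al&-\alpha\al\\-\alpha\al&h\end{pmatrix}=m\al\,\Delta .
\]
So the pairing is non-degenerate exactly when $\Delta\ne0$. Since $c\neq0$, Corollary C follows from \eqref{eq:final}.

Under the hypotheses of Theorem B, both $h$ and $\Delta$ are non-zero. Hence $\lBK=c\Delta/(\alpha h)$ is well defined and non-zero, and by \eqref{eq:final}
\[
-\frac1{\lBK}\langle\ZBK,\ZBK\rangle=-\lBK\,h=-\frac{c\,\Delta}{\alpha}=\frac12L_p''(E,1).\qedhere
\]
\end{proof}

\begin{rem}
The number $\Delta$ is Schneider's height of $\fz_0$ as defined in the introduction of \cite{V}, and $-\alpha\al$ is the formal group logarithm $\log_E(\fz_0)$. Kobayashi's computation \cite[Proposition 2.2]{Ko} gives $c=(1-1/p)^{-1}$. With this value, Theorem A reads
\[
\left(1-\frac1p\right)\log_E(\fz_0)\cdot\frac12L_p''(E,1)=\al\cdot\Delta ,
\]
in agreement with the rank one case of the generalized Rubin formula of \cite{BKS}.
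\end{rem}

\end{document}
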